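\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\BD{\mathbb D}
\newcommand\BQ{\mathbb Q}
\newcommand\BZ{\mathbb Z}
\newcommand\CA{{\cal A}}
\newcommand\CB{{\cal B}}
\newcommand\CC{{\cal C}}
\newcommand\CL{{\cal L}}
\newcommand\CO{{\cal O}}
\newcommand\CX{{\cal X}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\Sw{Sw}
\newcommand\term[1]{{\it#1}}

\theoremstyle{plain} \swapnumbers
\newtheorem{pr}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lm}[subsection]{Lemma}
\newtheorem{quest}[subsection]{Question}
\newtheorem{cor}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{rk}[cor]{Remark}
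\newtheorem*{pf}{Proof}

\begin{document}

\title{Ramification along arcs: jet order and the deficit of the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A wildly ramified covering can be studied through its restrictions to
curves. Two curves through the same point of the branch divisor may be
ramified quite differently even if they are tangent, and one would like to
know how long a jet of the curve is needed to determine its ramification.
Zhukov \cite[Th.~4.1]{Z1} proved that, for a solvable covering of a surface,
the wild jumps on a regular curve are determined by a jet whose order is at
most a constant times the intersection number with the branch divisor.
The theory of Abbes and Saito supplies a natural value for this constant,
namely the conductor at the generic points of the branch divisor.
A uniform bound of this kind is dictated by the worst curves, and it says
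nothing about two curves whose contact is lower. Here we give a bound
adapted to each curve, and we show what is preserved at lower orders of
contact.

In more detail, the slopes at the generic points of the branch divisor
predict certain values for the upper breaks on a curve. The sum of the $m$
largest actual breaks never exceeds the predicted sum, and we call the
difference a \term{deficit}. Our main result, Theorem \ref{main}, concerns
two parameterized curves that agree modulo $s^N$. For curves transversal to
the branch divisor, along which the conductor is $r$, it says the following.

$\bullet$ If $N-1$ is larger than the deficits of one of the curves, the
whole ramification filtration is the same for both, however large $r$ is.
This bound is sharp.

$\bullet$ The deficit of a Swan conductor, truncated at $N-1$, is always the
same for both curves.

$\bullet$ For a representation of dimension $n\le p$, all the breaks above
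$r-N$ are the same for both curves. Thus each further order of contact
determines one more layer of the upper filtration. For general $n$ this is
false. What is true is that each order of contact determines a layer of
thickness $\min(1,p/n)$. This constant is the best possible if $n\le p$ or
$p^2\mid n$; for other $n$ we do not know the best constant.

The Galois group, the dimension, the singularities of the branch divisor and
those of the curves are arbitrary. In particular, the theorem of \cite{Z1}
holds without solvability, for the whole filtration, and with explicit
constants (Corollary \ref{C1}). As in \cite{Z1}, we work in equal
characteristic and at a regular point of the ambient scheme.

For the proof we join the two curves by a path of monomial valuations.
The semi-continuity theorem of Deligne and Laumon shows that the deficits
are concave as one moves towards either curve (Proposition \ref{conc}).
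The relevant derivatives are integers by the Hasse--Arf theorem, so that a
small deficit must become constant early. The factor $p$ in $p/n$ comes from
a divisibility property of Swan conductors, Proposition \ref{div}.

\section{Notation and known facts}

\subsection*{General notation}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$,
and $\kappa$, $\kappa_0$, $\kappa'$ denote algebraically closed extensions
of $k$. We put $A=k[[x]]$, where $x=(x_1,\dots,x_d)$. The valuation of a
vector is the least valuation of its entries.

We fix a non-zero reduced divisor $D=\sum_jD_j$ on $\Spec A$, equations
$f_j$ of its prime components, and $f=\prod_jf_j$. We also fix a finite
group $G$ and a $G$-torsor $V$ over $A[1/f]$. The letter $M$ denotes a
complex representation of $G$, and $n=\dim M$.

The Hasse derivatives are defined by
$g(x+\xi)=\sum_I\partial^{[I]}g\cdot\xi^I$. They extend uniquely to
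localizations of $A$ and to \'etale algebras over these.

\subsection*{Ramification groups}

Let $K$ be a complete discrete valuation field of characteristic $p$.
A $G$-torsor over $K$ with a geometric point $y$ gives a homomorphism from
the absolute Galois group of $K$ to $G$. For rational $r>0$, we denote by
$G_K^r$ and $G^r_{K,\log}$ the images in $G$ of the ramification groups of
Abbes and Saito \cite{AS}.

The first of them is defined as follows. Let $L$ be the field of definition
of $y$, and write $\CO_L=\CO_K[X_1,\dots,X_h]/J$. The \term{tube of radius
$r$} is the part of the closed unit polydisc where $v(F(X))\ge r$ for all
$F\in J$. It contains the geometric points of $\Spec L$, and two of these
lie in the same geometric connected component of the tube iff they lie in
the same $G^r_K$-orbit.

The \term{logarithmic slopes} $c_1\ge\dots\ge c_n\ge0$ and the \term{slopes}
$r_1\ge\dots\ge r_n\ge1$ of $M$ over $K$ are
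\[
c_i=\inf\{c>0\mid\codim M^{G^c_{K,\log}}<i\},\qquad
r_i=\inf\{r>1\mid\codim M^{G^r_K}<i\}.
\]
They are rational. As a Galois module, $M$ is the direct sum of modules
$M^{(c)}$ with a single logarithmic slope $c$. The Swan conductor of $M$ is
$\sum c_i$. We use the following facts.

(R1) $G_K^{r+1}\subset G^r_{K,\log}\subset G_K^r$; in particular,
$c_i\le r_i$. If the residue field is perfect, then $G_K^{r+1}=G^r_{K,\log}$
is the classical $r$th upper ramification group \cite[\S3]{AS}.

(R2) If $K'/K$ is finite and tame with ramification index $e$, then
$G^{ec}_{K',\log}=G^c_{K,\log}$ \cite[\S3]{AS}.

(R3) There is an embedding $\CO_K\to\kappa[[s]]$ of ramification index $1$
such that $G^r_{\kappa((s))}=G^r_K$ for all $r>1$. (This is a tangentially
dominant extension of Saito \cite{S3}.) In particular, $\sum r_i\in\BZ$ by
the classical Hasse--Arf theorem.

(R4) The Swan conductor of any complex Galois representation over $K$ with
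finite image is an integer \cite[Cor.~4.4.3]{X}.

\subsection*{Arcs and their deficits}

An \term{arc} over $\kappa$ is a $k$-homomorphism $\be:A\to\kappa[[s]]$ such
that $\be(f)$ is neither zero nor a unit. Its \term{center} is the prime
ideal $\be^{-1}((s))$, and $\be$ is \term{central} if this is the maximal
ideal. The \term{multiplicity} $E_\be$ is the largest $E$ with
$\be(A)\subset\kappa+s^E\kappa[[s]]$. We put $(\be.D_j)=\ord\be(f_j)$,
extend this by linearity, and denote
\[
\tau(\be)=\max_j\,(\be.D_j).
\]
Two central arcs \term{have contact $N$} if they are congruent modulo $s^N$.

The torsor $\be^*V$ over $\kappa((s))$ determines classical ramification
groups in $G$, up to simultaneous conjugation. We write $G_\be^\al$ for the
upper ones. The \term{breaks} $u_1(\be)\ge\dots\ge u_n(\be)$ of $M$ are its
logarithmic slopes for this torsor. Following \cite{Z1}, we say that $V$ is
\term{equally ramified in the strong sense} at two arcs if, for suitable
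geometric points, all the lower ramification groups coincide. The wild jumps
of \cite{Z1} are then equal as well.

Let $r_{j,1}\ge\dots\ge r_{j,n}$ be the slopes of $M$ over the completion of
the fraction field of $A$ at $D_j$. For $1\le m\le n$ introduce
\[
Q_m=\sum_j(r_{j,1}+\dots+r_{j,m})D_j .
\]
Thus $Q_1$ is the conductor divisor and $Q_n$ is the total dimension
divisor; the latter has integral coefficients by (R3). We write
$Q_G=\sum r_j(G)D_j$ for the divisor $Q_1$ of any faithful representation.
The \term{$m$th deficit} of $M$ at $\be$ is
\[
\de_m(\be)=(\be.Q_m)-\sum_{i=1}^m(u_i(\be)+1).
\]
It is non-negative by Proposition \ref{pos}. Finally, $\de(\be)$ is the
maximum of $\de_m(\be)$ over all irreducible $M$ and all $m\le\dim M$.

\section{Questions}

Question 2.1 of \cite{Z1} asks for a divisor that bounds the sufficient jet
order for all curves at once. We consider two finer questions.

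\begin{quest}
\label{q1}
\emph{(jet order of an individual arc)}
Can the sufficient jet order at an arc $\ga$ be bounded in terms of
$\tau(\ga)$ and $\de(\ga)$ alone, independently of the conductor?
\end{quest}

\begin{quest}
\label{q2}
\emph{(lower orders of contact)}
Let $\ga$ and $\ga'$ have contact $N>\tau(\ga)$. Are the breaks of $M$ above
$(\ga.Q_1)-N$ the same for $\ga$ and $\ga'$?
\end{quest}

The answer to the first question is positive. The answer to the second is
positive for $n\le p$ and negative in general.

\begin{rk}
\label{unif}
Uniform bounds for cyclic coverings were studied by Brylinski \cite{Br} and
Zhukov \cite{Z2}. Equal ramification in the strong sense is proved in
\cite[\S9]{Z1} for $p$-groups whose cyclic subgroups are normal. For a
normal crossing divisor on a smooth variety, Saito \cite[\S2]{S1} compares
the restrictions of a sheaf to two curves by means of a dilatation of the
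diagonal. His non-logarithmic dilatations \cite{S2}, together with a purity
statement (see \cite[\S2]{Y}), lead to the uniform bound $N>(\ga.Q_G)$.
We need a version of this bound for discs and prove it as Lemma \ref{tr},
but we do not claim the uniform bound as a new result.
\end{rk}

\begin{rk}
On smooth varieties, $\de_n\ge0$ is due to Hu and Yang \cite{HY} and
$\de_1\ge0$ to Hu \cite{H2}; see also \cite{HT2}. Saito \cite{S2} showed that
$\de_n=0$ for non-characteristic transversal curves at non-degenerate points.
This is a condition on the tangent direction only, and part 2 of Theorem
\ref{main} extends that phenomenon to every value of $\de_n$.
\end{rk}

\section{Discs}

Let $\Omega$ be a complete algebraically closed valued field, $\BD$ a closed
polydisc over $\Omega$ around $0$, and $\CO(\BD)$ its affinoid algebra with
the Gauss valuation $v$. Consider a $G$-torsor over a complete discrete
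valuation field $K$ and a ring homomorphism $\iota:K\to\CO(\BD)$ whose value
at the origin $\iota_0:K\to\Omega$ preserves the valuation. Pulling back the
torsor, we obtain a finite \'etale covering of $\BD$. Fix a point $y$ over
$0$, and let $H(\iota)\subset G$ be the stabilizer of its connected
component.

For $K=\kappa((s))$ and rational $\al>0$, let $\iota_\al$ be the substitution
$s\mapsto s(1+\mu)$, where $\mu$ is the coordinate on the disc
$v(\mu)\ge\al$.

\begin{lm}
\label{disc}
1. If $v(\iota g-\iota_0g)\ge r>0$ for all $g\in\CO_K$, then
$H(\iota)\subset G^r_K$.

2. If $v(\iota g/\iota_0g-1)\ge c>0$ for all $g\in K^*$, then
$H(\iota)\subset G^{c'}_{K,\log}$ for $0<c'<c$.

3. $H(\iota_\al)$ is the classical $\al$th upper ramification group.
\end{lm}

\begin{pf}
We may replace the torsor with its component $\Spec L$ containing $y$.

1. The generators $X_i$ of $\CO_L$ give functions bounded by $1$ on the
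covering. They satisfy the equations $\iota(F)=0$, $F\in J$, and hence the
inequalities $v(\iota_0(F))\ge r$. We get a morphism from the covering to the
tube of radius $r$ which is the identity on the fiber over $0$. It maps the
component of $y$ into the component of $y$.

2. Let $\pi$ be a prime element of $K$, $e$ a large integer prime to $p$, and
$K'=K(\pi^{1/e})$. Extend $\iota$ to $K'$ by means of the binomial series for
$(\iota\pi/\iota_0\pi)^{1/e}$. Since
$\CO_{K'}=\bigoplus_{i<e}\CO_K\pi^{i/e}$, we have
$v(\iota g-\iota_0g)\ge c$ on $\CO_{K'}$. By part 1, (R1) and (R2),
\[
H(\iota)\subset G_{K'}^{ec}\subset G^{ec-1}_{K',\log}=G_{K,\log}^{c-1/e}.
\]

3. Write $L=\kappa((\pi))$ and $s=P(\pi)$. The minimal polynomial of $\pi$ is
$P(X)-s$ times a unit of $\kappa[[s,X]]$. Thus the covering is given by
$P(X)=s(1+\mu)$, and the function $X$ identifies it with the tube of radius
$\al+1$. Now apply (R1).
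\qed
\end{pf}

\begin{cor}
\label{pull}
Let $\psi:\CO_K\to\kappa[[s]]$ be a local embedding of ramification index
$e$, with image in $\kappa+s^E\kappa[[s]]$. Then the breaks $u_i$ of $M$ over
$\kappa((s))$ satisfy $u_i\le ec_i$ and $u_i\le er_i-E$.
\end{cor}

\begin{pf}
Apply the lemma to $\iota_\al\circ\psi$, dividing the valuation of $\Omega$
by $e$. The hypotheses of parts 1 and 2 hold with $r=(\al+E)/e$ and
$c=\al/e$. Note that $er_i-E\ge0$, since $E\le e$.
\qed
\end{pf}

The next lemma is an analog of Dwork's transfer principle; see also Remark
\ref{unif}.

\begin{lm}
\label{tr}
Let $\CO$ be $\kappa((s))$ or $\CO(\BD)$, and let $\ph,\ph':A\to\CO$ be
obtained by substituting vectors of positive valuation for $x$. Assume that
$\ph(f)$ is invertible and that
\[
v(\ph'(x)-\ph(x))>\rho:=\sum_jr_j(G)\,v(\ph(f_j)).
\]
Then each $\ph'(f_j)$ is invertible, of the same valuation as $\ph(f_j)$,
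and the $G$-torsors $\ph^*V$ and $\ph'^*V$ are isomorphic. If $\CO=\CO(\BD)$
and $\ph$, $\ph'$ agree at the origin, the isomorphism can be chosen to be
the identity there.
\end{lm}

\begin{pf}
The first assertion follows from $\rho\ge v(\ph(f_j))$. Let $\widetilde A$ be
the normalization of $A$ in $V$, and let $g\in\widetilde A$.

Let $K$ be the complete field at $D_j$, and take a rational $r>r_j(G)\ge1$.
The substitution $x\mapsto x+\xi$ maps $A_{(f_j)}$ isometrically to the
algebra of the polydisc $v(\xi)\ge r$, and so extends to $K$. By part 1 of
Lemma \ref{disc}, the resulting covering of the polydisc is trivial. On each
sheet, $g$ is a function bounded by $1$ with Taylor series
$\sum\partial^{[I]}g\cdot\xi^I$. Letting $r$ tend to $r_j(G)$, we find
$v(\partial^{[I]}g)\ge-|I|r_j(G)$ at every prime divisor of
$\Spec\widetilde A$ over $D_j$. Since $\widetilde A$ is normal,
\[
(\partial^{[I]}g)^q\prod_jf_j^{\,q|I|r_j(G)}\in\widetilde A,
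\]
where $q$ is a common denominator of the $r_j(G)$.

Consequently, the image of $\partial^{[I]}g$ in the algebra of $\ph^*V$ has
spectral valuation at least $-|I|\rho$, and the series
$\sum_I\partial^{[I]}g\cdot(\ph'(x)-\ph(x))^I$ converges in this algebra.
Its sum is a $G$-equivariant ring homomorphism on $\widetilde A$ that extends
$\ph'$. It defines a morphism of torsors, which is the required isomorphism.
\qed
\end{pf}

\section{Main theorem}

For a central arc $\ga$ put
\[
\nu(\ga)=\min\bigl\{(\ga.Q_G),\ \max(\tau(\ga),\,1+\de(\ga))\bigr\}.
\]

\begin{thm}
\label{main}
Let $\ga$ and $\ga'$ be central arcs over $k$ that have contact $N\ge1$.

1. If $N>\nu(\ga)$, then $V$ is equally ramified at $\ga$ and $\ga'$ in the
strong sense.

2. For any representation $M$ of dimension $n$,
\[
\min(\de_n(\ga),N-1)=\min(\de_n(\ga'),N-1).
\]

3. If $N>\tau(\ga)$, then for any $M$ of dimension $n$ and any $i$,
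\[
\max(u_i(\ga),\theta)=\max(u_i(\ga'),\theta),\qquad
\theta=(\ga.Q_1)-1-\min\Bigl(1,\frac pn\Bigr)(N-1).
\]
\end{thm}

The proof occupies sections \ref{s-def}--\ref{s-proof}, and sharpness is
discussed in section \ref{s-sharp}. First we return to the setting of
\cite{Z1}. For primitive arcs $\CC$, $\CC'$ on a surface, $(\CC.\CC')$ is the
intersection multiplicity, and $M_\CC$ is the number of blowings up needed to
make $\CC$ regular.

\begin{cor}
\label{C1}
Let $\CX$ be a noetherian surface over $k$ in the sense of \cite{Z1}, $L/K$
any finite Galois extension of its function field, and $R$ the reduced branch
locus. Let $\CC$, $\CC'$ be primitive arcs, not contained in $R$, with a
common center $P\in R$ at which $\CX$ is regular. If
\[
(\CC.\CC')>\nu(\CC)+E_\CC E_{\CC'}\max(M_\CC,M_{\CC'}),
\]
then $L/K$ is equally ramified at $\CC$ and $\CC'$ in the strong sense.
In particular, this is so if
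\[
(\CC.\CC')\ge\bigl((\CC.R)+\max(M_\CC,M_{\CC'})\bigr)
\max\bigl(E_\CC^2,\,E_{\CC'}^2,\,\lfloor r\rfloor+1\bigr),
\]
where $r$ is the largest slope of $L/K$ at the generic points of the
one-dimensional components of $R$.
\end{cor}

\begin{pf}
We take for $A$ the completion of $\CO_{\CX,P}$, and we may assume that
$(\CC.\CC')$ is finite. Blow up the successive centers of $\CC$,
$\max(M_\CC,M_{\CC'})$ times. By Noether's formula, each step lowers the
intersection multiplicity by at most $E_\CC E_{\CC'}$. We arrive at two
regular arcs with intersection multiplicity $N>\nu(\CC)$. Parameterize them
by a local coordinate that has order $1$ on both. Then they have contact $N$,
and so do their images on $\CX$. Now apply part 1 of the theorem.

By the functoriality of ramification groups \cite[\S3]{AS}, $Q_G$ is at most
$r$ times the pullback of $R$. Hence
$\nu(\CC)<(\lfloor r\rfloor+1)(\CC.R)$, which gives the last assertion.
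\qed
\end{pf}

\begin{cor}
Let $\ga$, $\ga'$ have contact $N>\tau(\ga)$, let $n$ be the largest
dimension of an irreducible representation of $G$, and let $\al>0$ be larger
than $(\ga.Q_G)-1-\min(1,p/n)(N-1)$. Then $G_\ga^\al$ and $G_{\ga'}^\al$ have
the same order. If $G$ is abelian, they are equal.
\end{cor}

\begin{pf}
By part 3, the two groups have spaces of invariants of the same dimension in
every irreducible representation of $G$.
\qed
\end{pf}

\section{Deformation of arcs}
\label{s-def}

Let $S$ be a complete noetherian local domain with coefficient field
$\kappa$. A \term{deformation} of an arc $\be$ over $\kappa$ is a
$k$-homomorphism $\Gamma:A\to S[[s]]$ with reduction $\be$. Then $\Gamma(f)$
is a distinguished polynomial times a unit. Let $Z$ be the set of roots of
this polynomial in an algebraic closure $\kappa'$ of the fraction field of
$S$. For $a\in Z$, the substitution $s\mapsto a+s$ turns $\Gamma$ into an arc
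$\be_a$ over $\kappa'$, and we have $(\be.D_j)=\sum_a(\be_a.D_j)$.

For $m=n$ the following proposition is the theorem of Deligne and Laumon.
To pass to other $m$ we twist by a sheaf with prescribed breaks; this device
is used for the largest slope in \cite{HT1} and \cite{H2}.

\begin{pr}
\label{semi}
For every $m$ we have $\de_m(\be)\ge\sum_{a\in Z}\de_m(\be_a)$.
\end{pr}

\begin{pf}
Adjoining the roots, we may assume that $Z\subset S$. Put
$g_0=\prod_a(s-a)$.

Recall the theorem of Deligne and Laumon \cite[Th.~2.1.1]{La}. Given a smooth
separated relative curve over an excellent noetherian base, a closed
subscheme finite and flat over the base, and a lisse sheaf of constant rank
on its complement, the sum of the numbers
$\text{rank}+\text{Swan conductor}$ over the missing points of a geometric
fiber is lower semi-continuous on the base. The coefficients lie in a finite
field of characteristic $\ell\ne p$. Complex representations with finite
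image are included, by reduction modulo a large $\ell$.

This theorem applies to coverings of $\Spec S[[s]][1/g_0]$. Indeed, $S[[s]]$
is the $g_0$-adic completion of $S[s]$. By Elkik's theorem \cite[Th.~5]{El},
the completion and the henselization along $g_0$ have the same finite \'etale
coverings outside $g_0=0$. So any such covering descends to an \'etale
neighborhood of $g_0=0$ in the affine line over $S$.

Let $q$ be a power of $p$, let $l$ be prime to $p$, and let $n_a$ be positive
integers such that $\rho_a:=qn_a/l>q/(q-1)$. On the Kummer covering
$y^l=\prod_a(s-a)^{n_a}$, take a non-trivial character of the Artin--Schreier
covering $\zeta^p-\zeta=s/y^q$. Let $\CL$ be its direct image, of rank $l$.

At the point $a$ of the generic fiber, put $s-a=\sigma^l$. Then
$s/y^q=a/y^q+\sigma^l/y^q$. The first term can be replaced with $a^{1/q}/y$,
which has a pole of order at most $n_a$. The second has a pole of order
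$qn_a-l>n_a$, and this order is prime to $p$. Hence all the breaks of $\CL$
at $a$ are $\rho_a-1$. In the same way, all its breaks on the special fiber
are $\rho-1$, where $\rho=\sum_a\rho_a$.

If none of these numbers is a break of $M$ at the corresponding point, the
theorem applied to $M\otimes\CL$ gives, after division by $l$,
\[
\sum_{i=1}^n\max(u_i(\be)+1,\rho)\le
\sum_a\sum_{i=1}^n\max(u_i(\be_a)+1,\rho_a).
\]
The admissible vectors $(\rho_a)$ are dense in $[1,\infty)^Z$, so the
inequality holds on all of this set. Take $\rho_a=u_m(\be_a)+1$. The
right-hand side becomes $\sum_a\sum_{i\le m}(u_i(\be_a)+1)+(n-m)\rho$, and
the left-hand side is at least $\sum_{i\le m}(u_i(\be)+1)+(n-m)\rho$.
It remains to use $(\be.Q_m)=\sum_a(\be_a.Q_m)$.
\qed
\end{pf}

\begin{pr}
\label{pos}
For every arc $\be$ we have $\de_m(\be)\ge0$. If $\be$ is central, then
$\de_m(\be)\ge m(E_\be-1)$.
\end{pr}

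\begin{pf}
If the center of $\be$ is one of the ideals $(f_j)$, Corollary \ref{pull}
gives
\begin{equation}
\label{gen}
\de_m(\be)\ge m(E_\be-1)\ge0.
\end{equation}
For an arbitrary arc with center $\mathfrak q$, take $S=\kappa[[\xi]]$ and
$\Gamma(g)=\sum_I\be(\partial^{[I]}g)\xi^I$. Since $k$ is perfect, the
differentials of regular parameters of $A_{\mathfrak q}$ are linearly
independent modulo $\mathfrak q$. Therefore $\Gamma$ maps these parameters to
a part of a regular system of parameters of $\kappa[[\xi,s]]$, and $\Gamma$
is flat. The center of $\be_a$ is the preimage of a prime of height $1$ and
contains $f$, so it is one of the $(f_j)$. Now Proposition \ref{semi} and
(\ref{gen}) give $\de_m(\be)\ge0$.

Let $\be$ be central. Take $S=\kappa[[x]]/\mathfrak P$, where $\mathfrak P$
is a minimal prime over $f_1$; by flatness, $\mathfrak P\cap A=(f_1)$. Let
$\bar x$ be the image of $x$ in $S$, and put $\Gamma(g)=g(\bar x+\be(x))$.
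Then $0\in Z$, and the arc $\be_0$ has center $(f_1)$ and multiplicity at
least $E_\be$. We apply Proposition \ref{semi}, using (\ref{gen}) for $\be_0$
and the first assertion for the other $\be_a$.
\qed
\end{pf}

The passage from conductors to subgroups rests on a classical argument with
discriminants and simultaneous normalization.

\begin{pr}
\label{strong}
Let $\ga$, $\ga'$ be central arcs over $k$ with contact $N>\tau(\ga)$. Assume
that the Swan conductor of the regular representation of $G$ takes the same
value $\Sw$ at all arcs, over all fields $\kappa$, that have contact $N$ with
$\ga$. Then $V$ is equally ramified at $\ga$ and $\ga'$ in the strong sense.
\end{pr}

\begin{pf}
Consider the map $A\to k[w][[s]]$, $x\mapsto(1-w)\ga(x)+w\ga'(x)$. Since
$N>\tau(\ga)$, it sends $f$ to a power of $s$ times a unit.

For a finite extension $F/k(w)$, consider the normalization of $F[[s]]$ in
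the pullback of $V$. Choose $F$ for which its discriminant has the least
order. Then the normalization commutes with further finite extensions of $F$.
Enlarging $F$, we may assume that it is a product of $h$ rings of the form
$F[[\pi]]$.

Let $O$ be the integral closure of $k[w]$ in $F$, and $\CB$ the normalization
of $O[[s]]$ in the pullback of $V$. As $O[[s]]$ is regular of dimension $2$,
the algebra $\CB$ is locally free of rank $|G|$. Its discriminant is
$(s^{\mathfrak d})$, where $\mathfrak d=\Sw+|G|-h$ by the
conductor-discriminant formula. The scheme $\Spec\CB/(s)$ has $h$ irreducible
components, and each of them, with reduced structure, maps isomorphically
onto $\Spec O$.

Let $c$ be a closed point of $\Spec O$. The fiber $\CB_c$ is a reduced finite
free $k[[s]]$-algebra with $h'\le h$ maximal ideals. Let its normalization
have $h''$ maximal ideals, and let $\ell$ be the colength of $\CB_c$ in the
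normalization. Then $\ell\ge h''-h'$ and $\mathfrak d=\Sw+|G|-h''+2\ell$,
whence
\[
2\ell=h''-h\le h''-h'\le\ell .
\]
Thus $\ell=0$ and $h'=h$. In other words, every $\CB_c$ is normal, and the
$h$ components are disjoint.

Let $\CB_1$ be the direct factor of $\CB$ that corresponds to one component.
Its stabilizer $G_0$ is the inertia group at every $c$. For
$1\ne\sigma\in G_0$, the quotient of $\CB_1$ by the ideal generated by all
$\sigma g-g$ is a finite $O$-module. Its fiber at $c$ has dimension
$i_c(\sigma)$, the usual lower ramification number. Hence $i_c(\sigma)$ is
upper semi-continuous in $c$. But $\sum_{\sigma\ne1}i_c(\sigma)=\mathfrak d/h$
does not depend on $c$, so neither does any $i_c(\sigma)$. It remains to take
points $c$ over $w=0$ and $w=1$.
\qed
\end{pf}

\section{Monomial valuations}
\label{s-mon}

In this section $\ga$ is a central arc over $\kappa_0$. Put
$B=\kappa_0[[t,z]]$, where $z=(z_1,\dots,z_d)$, and define an embedding
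\[
\Phi:A\to B,\qquad x\mapsto\ga(x)|_{s=t}+z.
\]
For a rational number $\la=b/a>0$ in lowest terms, let $v_\la$ be the
monomial valuation on $B$ in which $t$ has weight $a$ and each $z_i$ has
weight $b$. Let $K_\la$ be the corresponding complete discrete valuation
field. Denote by $c_1(\la)\ge\dots\ge c_n(\la)$ the logarithmic slopes of $M$
over $K_\la$, divided by $a$. Put $v_\la(D_j)=v_\la(\Phi(f_j))$, extend this
by linearity, and introduce
\[
\Delta_m(\la)=\frac{v_\la(Q_m)}a-c_1(\la)-\dots-c_m(\la).
\]
Every monomial that involves $z$ has weight at least $b$, so
\begin{equation}
\label{const}
v_\la(D_j)=a\,(\ga.D_j)\qquad\text{if }\la\ge\tau(\ga).
\end{equation}

For any positive integers $a$, $b$, let $\CA(a,b)$ consist of the arcs
$\psi\circ\Phi$, where $\psi:B\to\kappa[[s]]$ is a local
$\kappa_0$-homomorphism with $\ord\psi(t)\ge a$ and $\ord\psi(z)\ge b$.
Let $g_m(a,b)$ be the infimum of $\de_m$ on $\CA(a,b)$.

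Let $\la=b/a$ be in lowest terms, and let $e$ be prime to $p$. Take a finite
tame extension $K'/K_\la$ of ramification index $e$ and an embedding
$\psi:\CO_{K'}\to\kappa[[s]]$ as in (R3). Being perfect, $\kappa_0$ is mapped
into $\kappa$. So $\psi\circ\Phi\in\CA(ea,eb)$; we call it a \term{test arc
of index $e$} for $\la$.

The second part of the next lemma is a variant of Hu's description \cite{H1}
of the Swan conductor by means of curves.

\begin{lm}
\label{lim}
1. $g_m(a+a',b+b')\ge g_m(a,b)+g_m(a',b')$.

2. $g_m(a,b)\ge a\Delta_m(b/a)-m$, and
$\lim_{e\to\infty}g_m(ea,eb)/e=a\Delta_m(b/a)$.
\end{lm}

\begin{pf}
1. Take an arc in $\CA(a+a',b+b')$, and write $\psi(t)=s^{a+a'}t_0(s)$,
$\psi(z)=s^{b+b'}z_0(s)$. Deform it over $\kappa[[\eps]]$ by
\[
t\mapsto s^a(s-\eps)^{a'}t_0(s),\qquad z\mapsto s^b(s-\eps)^{b'}z_0(s).
\]
The arcs at the roots $0$ and $\eps$ lie in $\CA(a,b)$ and $\CA(a',b')$.
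The arcs at the other roots have non-negative deficits by Proposition
\ref{pos}. Now apply Proposition \ref{semi}.

2. Let $\la=b/a$ be in lowest terms, and let $e\ge1$. Deform an arc in
$\CA(ea,eb)$ over $\kappa[[w_0,\dots,w_d]]$ by adding $w_0s^{ea}$ to
$\psi(t)$ and $w_is^{eb}$ to $\psi(z_i)$. The new leading coefficients are
algebraically independent over $\kappa_0$. Hence the arc at the root $0$
factors through an embedding of $\CO_{K_\la}$ of ramification index $e$.
By Corollary \ref{pull}, its $m$th deficit is at least $ea\Delta_m(\la)-m$.
Propositions \ref{semi} and \ref{pos} now give
$g_m(ea,eb)\ge ea\Delta_m(\la)-m$.

For a test arc $\be$ of index $e$ we have $u_i(\be)+1\ge ea\,c_i(\la)$ by
(R1)--(R3). Therefore
\begin{equation}
\label{test}
g_m(ea,eb)\le\de_m(\be)\le ea\Delta_m(\la)\qquad(p\nmid e).
\end{equation}
The limit exists by part 1 and Fekete's lemma, and the two estimates
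determine it.
\qed
\end{pf}

For the monomial valuations attached to a normal crossing branch divisor,
convexity of the sums of slopes was proved by Kedlaya \cite{K2}. We need a
statement in which $D$ is unrelated to the coordinates.

\begin{pr}
\label{conc}
1. The function $\Delta_m$ is concave and non-decreasing.

2. $\Delta_m(1)\ge m$.

3. $\Delta_m(\la)=\de_m(\ga)+m$ for large $\la$.

4. For $\la\le N$, the value $\Delta_m(\la)$ depends only on $\ga$ modulo
$s^N$.
\end{pr}

\begin{pf}
By Lemma \ref{lim}, the homogeneous function $a\Delta_m(b/a)$ is
superadditive, so $\Delta_m$ is concave. It is non-decreasing because
$\CA(a,b)$ decreases as $b$ grows. The arcs in $\CA(e,e)$ are central of
multiplicity at least $e$, so $g_m(e,e)\ge m(e-1)$ by Proposition \ref{pos};
this gives part 2. Part 4 holds because, for $b\le Na$, the class $\CA(a,b)$
depends only on $\ga$ modulo $s^N$.

For part 3, let $\la>(\ga.Q_G)$ be an integer. Since $\ga\in\CA(1,\la)$, we
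have $\de_m(\ga)\ge\Delta_m(\la)-m$. Conversely, let $\be=\psi\circ\Phi$ be a
test arc of index $e$, and let $\be'$ be obtained from $\ga$ by the
substitution $s\mapsto\psi(t)$. Then $\be$ and $\be'$ have contact
$e\la>(\be'.Q_G)$, so they have the same deficits by Lemma \ref{tr}.
By Corollary \ref{pull}, $u_i(\be')\le eu_i(\ga)$. Now (\ref{test}) gives
\[
e\Delta_m(\la)\ge\de_m(\be')\ge e(\de_m(\ga)+m)-m,
\]
and we let $e$ tend to infinity.
\qed
\end{pf}

In particular, $\Delta_m$ extends to a continuous concave function on
$(0,\infty)$. We denote its right derivative by $\Delta'_m$.

\begin{cor}
\label{key}
For $\la>1$ we have
\[
0\le(\la-1)\Delta'_m(\la)\le\Delta_m(\la)-m\le\de_m(\ga).
\]
If $\Delta'_m(\la)=0$ for some $\la<N$, then $\de_m(\ga')=\Delta_m(\la)-m$
for every central arc $\ga'$ that has contact $N$ with $\ga$.
\end{cor}

\begin{pf}
The inequalities follow from parts 1--3. By part 4, the function $\Delta_m$
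of $\ga'$ has the same value and the same right derivative at $\la$ as that
of $\ga$. If this derivative vanishes, the function is constant on
$[\la,\infty)$, and part 3 applies.
\qed
\end{pf}

\section{Divisibility of Swan conductors}

\subsection*{A refinement of the Hasse--Arf theorem}

\begin{pr}
\label{div}
Let $K$ be a complete discrete valuation field containing $k$ whose residue
field has a finite $p$-basis. Let $M$ be a complex Galois representation over
$K$ with finite image. If all the slopes and all the logarithmic slopes of
$M$ are equal to the same number $c>1$, then $c\dim M\in p\BZ$.
\end{pr}

The proof adapts Kedlaya's proof \cite{K1} of the Hasse--Arf theorem, taking
one more Frobenius antecedent in the direction of the prime element. We
recall the facts that are needed.

Write $K=F((S))$, and realize $M$ over a finite extension of $\BQ_p$. Let
$K_0$ be a sufficiently large finite extension of the fraction field of a
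Cohen ring of $F$, with $|p|=1/p$. For $\eta<1$ close to $1$, the
construction of \cite{K1} attaches to $M$ a differential module of the same
dimension over the completion of $K_0(S)$ for the Gauss norm with $|S|=\eta$.
The derivations are $\partial_0=\partial/\partial S$ and the derivations
$\partial_1,\partial_2,\dots$ with respect to a lifted $p$-basis of $F$.
Denote by $IR_i$ the intrinsic radius of convergence for $\partial_i$, and
put $\omega=p^{-1/(p-1)}$.

(D1) If $M$ has a single logarithmic slope $c$ and a single slope $r>1$, then
for $\eta$ close to $1$ each irreducible constituent of the differential
module satisfies
\[
\min(IR_0,IR_1,\dots)=\eta^c,\qquad\min(\eta\,IR_0,IR_1,\dots)=\eta^r .
\]
This is the decomposition by breaks of \cite{K1} and \cite[\S2]{X}, combined
with Xiao's comparison theorem \cite[Th.~4.4.1]{X}.

(D2) An irreducible module is \term{pure}, that is, for each $i$ all its
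subsidiary $\partial_i$-radii are equal. A pure module with $IR_i>\omega$
descends to the subfield of index $p$ in which the $i$th parameter is
replaced with its $p$th power. The descended module, called the Frobenius
antecedent, is pure; its $i$th radius is $IR_i^p$, and the other radii are
unchanged \cite[\S1]{KX}.

(D3) If $W$ is pure, $i\ge1$ and $IR_i<\omega$, then $(\omega/IR_i)^{\dim W}$
is the absolute value of an element of the base field, namely of the constant
term of the twisted polynomial of a cyclic vector (Christol--Dwork; see
\cite[\S1.3]{KX}).

\begin{pf}
Choose a large integer $h$ and a number $\eta\notin p^\BQ$ such that
\[
\frac1c<\frac{p^h\log\eta}{\log\omega}<\min\Bigl(\frac1{c-1},\frac pc\Bigr).
\]
Then $\eta$ is close to $1$. Let $W$ be an irreducible constituent. By (D1)
with $r=c$, we have $IR_0\ge\eta^{c-1}$, and $IR_i=\eta^c$ for some $i\ge1$.
By the choice of $\eta$,
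\[
IR_0^{p^h}>\omega,\qquad IR_i^{p^{h-1}}>\omega>IR_i^{p^h}.
\]
So we can take $h+1$ antecedents for $\partial_0$, and then $h$ antecedents
for $\partial_i$. We obtain a pure module with $i$th radius
$\eta^{cp^h}<\omega$ over a subfield of the completion of
$K_0(S^{p^{h+1}})$. By (D3),
\[
\eta^{cp^h\dim W}\in p^\BQ\,\eta^{p^{h+1}\BZ}.
\]
Since $\eta\notin p^\BQ$, this means $c\dim W\in p\BZ$. Now sum over the
constituents.
\qed
\end{pf}

\subsection*{Derivatives of the deficits}

We return to the notation of section \ref{s-mon}.

\begin{lm}
\label{fierce}
Let $\la=b/a\ge\tau(\ga)$ be in lowest terms, with $p\mid a$. Let $c>0$ be a
logarithmic slope of $M$ over $K_\la$ such that $c/a>(\ga.Q_1)-\la$. Then
$c\dim M^{(c)}\in p\BZ$.
\end{lm}

\begin{pf}
Passing to a quotient of $G$, we may assume that $M$ is faithful, so that
$Q_1=Q_G$. Put $\rho=a(\ga.Q_1)$; then $c>\rho-b$. Choose $e$ prime to $p$
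and so large that
\[
ec-1\ge\max(1,e(\rho-b)).
\]
Let $\be=\psi\circ\Phi$ be a test arc of index $e$, with the tame extension
$K'/K_\la$. Take any rational $\al>ec-1$.

We compare $\iota_\al\circ\psi$ with the homomorphism $\iota':B\to\CO(\BD)$
that moves $t$ only:
\[
\iota'(t)=\iota_\al\psi(t)=\psi(t)(1+\vartheta),\qquad\iota'(z)=\psi(z).
\]
The order of $\psi(t)$ is $ea$, which is divisible by $p$. Hence
$v(\vartheta)\ge\min(p\al,\al+1)=\al+1$. For $g\in B$ we have
\[
\iota'(g)=\sum_{i\ge0}\psi(t^i\partial_t^{[i]}g)\,\vartheta^i,
\]
and $v_\la(t^i\partial_t^{[i]}g)\ge v_\la(g)$ because $v_\la$ is monomial.
Thus $v(\iota'g/\psi g-1)\ge\al+1$ for $g\ne0$. It follows that $\iota'$
extends to $K_\la$, with the same estimate. As $(\al+1)/e>c$, part 2 of Lemma
\ref{disc} shows that $H(\iota')$ acts trivially on $M^{(c)}$.

The images of $\Phi(x)$ under $\iota_\al\circ\psi$ and $\iota'$ differ by
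$\iota_\al\psi(z)-\psi(z)$. This vector has valuation at least
$eb+\al>e\rho$, and $e\rho=(\be.Q_G)$ by (\ref{const}). Lemma \ref{tr},
part 3 of Lemma \ref{disc} and (R3) give
\[
H(\iota')=H(\iota_\al\circ\psi)=G_\be^\al=G_{K'}^{\al+1}.
\]
Therefore all the slopes of $M^{(c)}$ over $K'$ are at most $ec$. Its
logarithmic slopes over $K'$ equal $ec$, so its slopes do too, by (R1).
Proposition \ref{div} gives $ec\dim M^{(c)}\in p\BZ$. Finally,
$c\dim M^{(c)}\in\BZ$ by (R4), and $p\nmid e$.
\qed
\end{pf}

Put $c_{n+1}(\la)=0$, and call $m$ a \term{corner} at $\la$ if
$c_m(\la)>c_{m+1}(\la)$.

\begin{pr}
\label{int}
Let $\la=b/a>0$ be in lowest terms.

1. $\Delta'_n(\la)\in\BZ$.

2. If $\la>\tau(\ga)$ and $m$ is a corner at $\la$, then
$\Delta'_m(\la)\in\BZ$.

3. If, moreover, $p\mid a$ and $c_m(\la)>(\ga.Q_1)-\la$, then
$\Delta'_m(\la)\in p\BZ$.
\end{pr}

\begin{pf}
Let $\la'=b'/a'$, where $ab'-a'b=1$ and $a'\to\infty$. Then
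$\la'-\la=1/(aa')$, and for any function $F$
\begin{equation}
\label{farey}
\frac{F(\la')-F(\la)}{\la'-\la}=a\cdot a'F(\la')-a'\cdot aF(\la).
\end{equation}
For $F=\Delta_n$, the numbers $aF(\la)$ and $a'F(\la')$ are integers by (R4)
and the integrality of $Q_n$. This proves part 1.

Now take $F=c_1+\dots+c_m$. By (\ref{const}), $F=(\ga.Q_m)-\Delta_m$ near
$\la$. The functions $c_i$ are continuous there, so $m$ is a corner at $\la'$
as well. Hence $aF(\la)$ and $a'F(\la')$ are the Swan conductors of direct
summands of $M$ over $K_\la$ and $K_{\la'}$. They are integers, which proves
part 2. In part 3 we have $aF(\la)\in p\BZ$ by Lemma \ref{fierce}, so both
terms on the right of (\ref{farey}) are divisible by $p$.
\qed
\end{pf}

\section{Proof of main theorem}
\label{s-proof}

In the following lemma $\ga$ and $\ga'$ are central arcs over any $\kappa_0$
that have contact $N$.

\begin{lm}
\label{comp}
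Let $\la$ be rational, $\tau(\ga)<\la<N$, and let $\theta\ge0$. Assume that
$\Delta'_m(\la)=0$ for every corner $m$ with $c_m(\la)>\theta$. Then
$\max(u_i(\ga),\theta)=\max(u_i(\ga'),\theta)$ for all $i$.
\end{lm}

\begin{pf}
Put $U_m=\sum_{i\le m}u_i(\ga)$ and $C_m=\sum_{i\le m}c_i(\la)$.
By (\ref{const}),
\[
C_m-U_m=\de_m(\ga)+m-\Delta_m(\la).
\]
By Corollary \ref{key}, $U_m\le C_m$ for all $m$, with equality at the
corners where $c_m(\la)>\theta$. Let $m_0$ be the number of indices $i$ with
$c_i(\la)>\theta$; it is $0$ or a corner. The sequence $U_m$ is concave,
$C_m$ is affine between consecutive corners, and $U_0=C_0=0$. Hence $U_m=C_m$
for all $m\le m_0$. If $m_0<n$, it follows that
$u_{m_0+1}(\ga)\le c_{m_0+1}(\la)\le\theta$. Thus
$\max(u_i(\ga),\theta)=\max(c_i(\la),\theta)$ for all $i$.

Since $N>\tau(\ga)$, we have $(\ga'.D_j)=(\ga.D_j)$. By part 4 of Proposition
\ref{conc}, the numbers $c_i(\la)$ and $\Delta'_m(\la)$ are the same for
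$\ga'$ as for $\ga$. So the same formula holds for $\ga'$.
\qed
\end{pf}

We now prove the three parts of Theorem \ref{main}.

\paragraph{1}
If $N>(\ga.Q_G)$, apply Lemma \ref{tr}. Otherwise, choose a rational $\la$
with
\[
\max(\tau(\ga),1+\de(\ga))<\la<N.
\]
Regard $\ga$ as an arc over any $\kappa_0$; this does not change its
deficits. Let $M$ be irreducible and $m$ a corner at $\la$. Then
$\Delta'_m(\la)$ is an integer by Proposition \ref{int}, and
\[
0\le\Delta'_m(\la)\le\frac{\de_m(\ga)}{\la-1}<1
\]
by Corollary \ref{key}. So Lemma \ref{comp} applies with $\theta=0$. It shows
that every irreducible $M$ has the same breaks at all arcs over $\kappa_0$
that have contact $N$ with $\ga$. The same is then true of the regular
representation, and Proposition \ref{strong} completes the proof.

\paragraph{2}
There is nothing to prove if both deficits are at least $N-1$. By symmetry,
assume that $\de_n(\ga)<N-1$, and choose a rational $\la$ with
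$1+\de_n(\ga)<\la<N$. As above, $\Delta'_n(\la)$ is an integer in $[0,1)$.
Corollary \ref{key} gives $\de_n(\ga')=\Delta_n(\la)-n=\de_n(\ga)$.

\paragraph{3}
Put $r=(\ga.Q_1)$ and $\eps=\min(1,p/n)$. Take a rational $\la$ with
$\tau(\ga)<\la<N$ whose denominator is divisible by $p$, and put
\[
\theta_\la=\max(0,\ r-1-\eps(\la-1)).
\]
Let $m$ be a corner with $c_m(\la)>\theta_\la$. Since $\la>1$, we have
$\theta_\la\ge r-\la$, so $\Delta'_m(\la)\in p\BZ$ by Proposition \ref{int}.
On the other hand, $(\ga.Q_m)\le mr$, and Corollary \ref{key} gives
\[
(\la-1)\Delta'_m(\la)\le\Delta_m(\la)-m\le m(r-1-c_m(\la))
<m\eps(\la-1)\le p(\la-1).
\]
Hence $\Delta'_m(\la)=0$. By Lemma \ref{comp},
$\max(u_i(\ga),\theta_\la)=\max(u_i(\ga'),\theta_\la)$ for all $i$. We let
$\la$ tend to $N$ and recall that the breaks are non-negative. Theorem
\ref{main} is proved.
\qed

\section{Sharpness of the bounds}
\label{s-sharp}

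In this section $A=k[[T,U]]$, and $D$ is the divisor $T=0$. We write an arc
as the pair of images of $T$ and $U$. By (R3), the slopes at $D$ are $1$ plus
the breaks at a suitable arc $(s,\ph(s))$, where $\ph$ is a unit.

\subsection*{Artin--Schreier coverings}

Consider the covering $\zeta^p-\zeta=U/T^r$, where $p\mid r$, and a
non-trivial character $M$. At any arc $(s,\ph)$ the break is at most $r-1$,
with equality if $\ph'(0)\ne0$. Hence $Q_1=rD$, by (R3) and Proposition
\ref{pos}.

Let $N<r$ be prime to $p$. The arcs $\ga=(s,s^N)$ and $\ga'=(s,0)$ have
contact $N$, and their breaks are $r-N$ and $0$. We have $\de(\ga)=N-1$,
$\nu(\ga)=N$ and $\de_1(\ga')=r-1$. Thus the strict inequality in part 1 of
Theorem \ref{main} cannot be weakened, $N-1$ cannot be replaced with $N$ in
part 2, and $\theta=r-N$ cannot be lowered in part 3. Taking a multiple of
$M$, we see that part 3 is sharp for every $n\le p$.

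The case $N=r-1$ shows that a uniform bound has to require contact at least
$r$ for transversal curves. For the curve $(s,s^N)$, contact $N+1$ is
sufficient whatever $r$ is.

\subsection*{The constant $p/n$}

\begin{pr}
Let $p^2\mid n$ and $N\ge2$. There exist $G$, $V$, a representation $M$ of
dimension $n$, and central arcs $\ga$, $\ga'$ transversal to $D$ with contact
$N$, such that
\[
u_1(\ga')<u_1(\ga)=(\ga.Q_1)-1-\frac pnN .
\]
\end{pr}

\begin{pf}
Put $l=n/p$; then $p\mid l$. Choose integers $a>N$, $h>2pa$ and $c>2h$, with
$h$ and $c$ prime to $p$. The formulas
\[
T=X^p(1+X^h),\qquad U=Y^l+T^aY
\]
make $k[[X,Y]]$ into a finite $A$-algebra of degree $n$, \'etale outside $D$.
Let $M$ be induced from a non-trivial character of the covering
$\zeta^p-\zeta=Y/X^c$, and let $V$ be the Galois closure.

Consider an arc $\be=(s,\ph)$ with $0\le\ord\ph\le a$. The $n$ points
$(X_0,Y_0)$ over it have $v(X_0)=1/p$ and $v(Y_0)=(\ord\ph)/l$. We compute
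the breaks by part 3 of Lemma \ref{disc}, on the disc $T=s(1+\mu)$,
$v(\mu)\ge\al$, where $\al>2h/p$.

Write $X=X_0(1+\xi)$. Then $\mu$ is a polynomial in $\xi$ with integral
coefficients, without constant term, whose linear coefficient has valuation
$h/p$. By Hensel's lemma, $\xi$ is a coordinate on the disc, with Gauss
valuation $\al-h/p$. Since $\partial U/\partial Y=T^a$ and $\al>2a$, the
branch of $Y$ through $Y_0$ is also analytic on the disc, and
$v(Y-Y_0)\ge\al-a$. In particular,
\[
v(Y/Y_0-1)\ge\al-2a>\al-h/p .
\]
It follows that $Y/X^c-Y_0/X_0^c$ equals $-c\,\xi\,Y_0/X_0^c$ up to terms of
larger valuation. So this difference is again a coordinate on the disc, with
Gauss valuation
\[
\al+\frac{\ord\ph}l-\frac{c+h}p .
\]
The Artin--Schreier covering that it defines is trivial if this number is
positive and connected otherwise. Thus $G_\be^\al$ acts on $M$ by $n$
characters, which are all trivial in the first case and all non-trivial in
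the second. As $(c+h)/p-a>2h/p$, we conclude that all the breaks at $\be$ are
\[
\frac{c+h}p-\frac{\ord\ph}l .
\]
In particular, $Q_1=(1+(c+h)/p)D$. It remains to take $\ga=(s,s^N)$ and
$\ga'=(s,s^a)$.
\qed
\end{pf}

\begin{cor}
If $p^2\mid n$, the constant $p/n$ in part 3 of Theorem \ref{main} cannot be
replaced with a larger one. In particular, the answer to Question \ref{q2}
is negative for $n=p^2$.
\end{cor}

\begin{pf}
If $\eps>p/n$, then $(\ga.Q_1)-1-\eps(N-1)<u_1(\ga)$ for large $N$.
\qed
\end{pf}

\end{document}
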